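# Chain recurrence and exact chaos in families: sharp approximation, Hilbert manifolds, and counterexamples in dimension two

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a nondegenerate continuum $(X,d)$, let $C(X)$ be the space of all continuous self-maps with the uniform metric $\rho$. We consider the following subspaces:

- $CR(X)$: the maps for which every point is chain recurrent.
- $CP(X)$: the maps with dense periodic points.
- $E(X)$: the maps in $CP(X)$ that are *exact*, meaning that every nonempty open set is mapped onto $X$ by some iterate.
- $C_\mu(X)$: the maps preserving $\mu$.

Throughout, $\mu$ is a nonatomic Borel probability measure with full support. We write $I=[0,1]$, and $\lambda$ is Lebesgue measure.

### Known results

The first main theorem of Bobok, Činč, Oprocha and Troubetzkoy [BCOT, Theorem 3.1] is
$$CR(I)=\overline{CP(I)}.$$
They also prove that $CP(I)$ and $CR(I)$ are uniformly locally arcwise connected, and that $C_\lambda(I)$ is arcwise connected. They ask [BCOT, §4.2] whether $f,g\in C_\lambda(I)$ can be joined in $C_\lambda(I)$ by an arc of diameter at most a constant times $\rho(f,g)$.

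The strongest related results I know are these.

- Karasová and Vejnar [KV, Theorem B] proved $CR(X)=\overline{E(X)}$ for Peano continua $X$ such that $LC(X)$ is dense in $C(X)$. Here $LC(X)$ consists of the maps that are locally constant on a dense open set. This covers absolute neighbourhood retracts (ANRs) and one-dimensional Peano continua. They ask [KV, Question 1] whether the hypothesis can fail, and even whether the identity of a Peano continuum can be isolated in $C(X)$.
- Karasová, Kowalewski and Oprocha [KKO] proved that exact maps are residual in $CR(X)$ for a class of spaces containing manifolds and graphs.
- He, Li and Yang [HLY], building on Kolyada, Misiurewicz and Snoha [KMS], proved that the space of transitive interval maps is homotopy dense in its closure, and that both spaces are homeomorphic to $\ell_2$.

A subset $S\subset M$ is *homotopy dense* if some homotopy $H_t:M\to M$ satisfies $H_0=\mathrm{id}$ and $H_t(M)\subset S$ for all $t>0$.

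### New results

We show that the approximation can be made continuously in a parameter, with optimal error, and preserving a prescribed measure.

An *$\varepsilon$-chain* of $f$ is a sequence $x_0,\dots,x_n$, with $n\ge1$, such that $d(f(x_i),x_{i+1})<\varepsilon$ for all $i<n$. Put
$$\operatorname{ch}(f)=\inf\{\varepsilon:\text{ for all }x,y\text{ there is an }\varepsilon\text{-chain from }x\text{ to }y\},\qquad w(f)=W_\infty(f_*\mu,\mu).$$
Here $W_\infty(\nu,\mu)$ is the least $r$ such that some coupling of $\nu$ and $\mu$ is supported on $\{d\le r\}$.

In Theorem A and Corollary B, $X$ is a nondegenerate **locally contractible** continuum, for example a compact connected manifold, polyhedron or ANR. The metric $d$ is any compatible geodesic metric; one exists by [Bi].

**Theorem A.** *Let $P$ be a separable metrizable space. Let $s\mapsto f_s\in C(X)$ and $\varepsilon:P\to(0,\infty)$ be continuous.*

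1. *If $\operatorname{ch}(f_s)<\varepsilon(s)$ for all $s$, there is a continuous $G:P\times I\to C(X)$ such that, for all $s$ and $t$,*
$$G(s,0)=f_s,\qquad \rho(G(s,t),f_s)<\varepsilon(s),\qquad G(s,1)\in E(X).$$
2. *If $w(f_s)<\varepsilon(s)$ for all $s$, the same holds with $G(s,1)\in E(X)\cap C_\mu(X)$.*

Let $(\mathcal M,D)$ denote either $(CR(X),\operatorname{ch})$ or $(C_\mu(X),w)$.

**Corollary B.**

1. *For every $f\in C(X)$, $\operatorname{dist}(f,\mathcal M)=\operatorname{dist}(f,\mathcal M\cap E(X))=D(f)$.*
2. *$\mathcal M\cap E(X)$ is homotopy dense in $\mathcal M$.*
3. *For every $\eta>0$ there is a strong deformation retraction of $C(X)$ onto $\mathcal M$ that moves each $f$ by at most $(1+\eta)\operatorname{dist}(f,\mathcal M)$.*

The density theorems of [BCOT], and of [KV] for ANRs, are the case $\operatorname{ch}(f)=0$ of part 1.

**Theorem C.** *Let $X$ be a nondegenerate compact connected ANR. Every $G_\delta$ set $S$ with $\mathcal M\cap E(X)\subset S\subset\mathcal M$ is an $\ell_2$-manifold homeomorphic to $C(X)$, and the inclusion $S\subset C(X)$ is a homotopy equivalence. This applies to $CR(X)$, to $C_\mu(X)$, and to the set of transitive maps in either space.*

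For the circle, for example, all four spaces are homeomorphic to $\mathbb Z\times S^1\times\ell_2$.

**Corollary D.** *The spaces $C_\lambda(I)$ and $CP(I)$ are homeomorphic to $\ell_2$. For every $\eta>0$, any distinct $f,g\in C_\lambda(I)$ are joined in $C_\lambda(I)$ by an arc of diameter at most $(1+\eta)\rho(f,g)$.*

So the question of [BCOT] has a positive answer with every constant greater than $1$. Clearly no constant less than $1$ works.

Finally, the density theorems do not extend to all Peano continua.

**Theorem E.**

1. *There is a two-dimensional Peano continuum $X$ with a chain recurrent homeomorphism $h$ such that every map near $h$ has a nonempty wandering open set. In particular, $CR(X)\ne\overline{CP(X)}$.*
2. *There is a two-dimensional Peano continuum $Y$ whose identity is isolated in $C(Y)$.*

By [KV], dimension two is the least possible in both parts. Part 2 answers [KV, Question 1] in its strongest form.

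**Sources of ideas.** Producing exactness by covering relations at successively smaller scales follows Agronsky–Ceder [AC] and [KV]. Lemma 3 uses the classical device of realizing convex combinations by rapid oscillation; see [Po] for parameter-dependent approximation by measurable transport maps. The space $Y$ is built in the style of Pontryagin's surfaces, with a different prime at each step.

## 2. Preliminaries

In Sections 2–5, $X$ and $d$ are as in Theorem A. In particular, $X$ is a Peano continuum. If no measure is given, fix any nonatomic $\mu$ with full support, such as a weighted sum of nonatomic measures on Cantor sets in the members of a countable base.

Balls $B(x,r)$ are open, and $F^r=\{x:d(x,F)\le r\}$. Strassen's theorem [St] says that $W_\infty(\nu,\mu)\le r$ if and only if $\nu(F)\le\mu(F^r)$ for every closed $F$. Connectedness and full support give
$$\mu(F^r)<\mu(F^{r'})\quad\text{if }F\neq\emptyset,\quad 0\le r<r',\quad F^{r'}\ne X.\tag{1}$$

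The functions $\operatorname{ch}$ and $w$ are $1$-Lipschitz on $C(X)$. The zero set of $w$ is $C_\mu(X)$. The zero set of $\operatorname{ch}$ is $CR(X)$, because chain recurrence and chain transitivity coincide on a continuum [RW, Corollary 14].

If a periodic orbit of $h$ meets every ball of radius $r$, then $\operatorname{ch}(h)\le r$: jump onto the orbit, follow it, and jump off.

**Lemma 1.**

(a) *If $\operatorname{ch}(f)<\varepsilon$ and $x\in X$, there is $n$ such that every point is the end of an $\varepsilon$-chain from $x$ of length exactly $n$.*

(b) *$\operatorname{ch}(f)\le w(f)$.*

(c) *The set $\{\nu:W_\infty(\nu,\mu)<r\}$ is convex and weakly open.*

(d) *For every $\eta>0$ there is $\kappa=\kappa(\eta)\in(0,\eta)$ such that for all $p,q\in X$ there is a continuous $\gamma:B(p,\kappa)\times B(q,\kappa)\times I\to X$ with*
$$\gamma(a,b,0)=a,\qquad\gamma(a,b,1)=b,\qquad d(a,\gamma(a,b,t))\le d(p,q)+\eta.$$

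*Proof.* (a) We follow [RW]. Let $R_k$ be the open set of ends of $\varepsilon$-chains from $x$ of length $k$. Let $m$ be the greatest common divisor of the additive semigroup $L=\{k:x\in R_k\}$.

If $R_k\cap R_l\ne\emptyset$, appending a chain back to $x$ shows that $k\equiv l\pmod m$. So the sets $\bigcup_{k\equiv i}R_k$ partition $X$ into $m$ nonempty open sets. Hence $m=1$, and $L$ contains all large integers. By compactness, $X=R_1\cup\dots\cup R_K$ for some $K$. Since $R_k\subset R_n$ whenever $n-k\in L$, we get $R_n=X$ for large $n$.

(b) Let $r=w(f)<r'<\varepsilon$. Let $A$ be the open set of ends of $\varepsilon$-chains from a given point, and put $F=\overline{f(A)}$. Then $F^{r'}\subset A$. If $A\ne X$, then (1) gives the contradiction
$$\mu(A)\le f_*\mu(F)\le\mu(F^r)<\mu(F^{r'})\le\mu(A).$$

(c) Convexity follows by averaging couplings. If openness fails, there are $\nu_n\to\nu$ and numbers with
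$$W_\infty(\nu,\mu)=r_0<r_1<r_2<W_\infty(\nu_n,\mu).$$
Choose closed sets $F_n$ with $\nu_n(F_n)>\mu(F_n^{r_2})$. Pass to a subsequence with Hausdorff limit $F$. For large $n$ we have $F^{r_1}\subset F_n^{r_2}\ne X$. Thus
$$\nu(F)\ge\limsup\nu_n(F_n)\ge\mu(F^{r_1})>\mu(F^{r_0}),$$
a contradiction.

(d) By local contractibility and compactness, for small $\kappa$ each ball $B(p,\kappa)$ contracts to $p$ inside a set of diameter at most $\eta/2$. Follow the track of $a$ to $p$, then a geodesic to $q$, then the reversed track of $b$. ∎

### Gluing local perturbations

A *family* is a continuous map $f:P\to C(X)$. An *$\varepsilon$-homotopy* from $f$ is a continuous $G:P\times I\to C(X)$ with $G(s,0)=f_s$ and $\rho(G(s,t),f_s)<\varepsilon(s)$. It is *rel $Z$*, for $Z\subset P\times X$, if $G(s,t)(x)=f_s(x)$ whenever $(s,x)\in Z$.

Call $Z$ *thin* if it is closed and lies in $P\times N$ for some $\mu$-null Borel set $N$. Write $Z_s=\{x:(s,x)\in Z\}$.

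Given $f$ and $\varepsilon$, a *move* on an open set $\Omega\subset P\times X$ is a continuous $\Gamma:\Omega\times I\to X$ with
$$\Gamma(s,x,0)=f_s(x),\qquad d(\Gamma(s,x,t),f_s(x))<\varepsilon(s).$$

Let $\Gamma_k$ be moves on $\Omega_k$, and let $a_k:P\times X\to I$ be continuous with $\operatorname{supp}a_k\subset\Omega_k$. Suppose the supports form a locally finite family and the sets $\{a_k>0\}$ are pairwise disjoint. Then
$$G(s,t)(x)=\begin{cases}\Gamma_k(s,x,t\,a_k(s,x))&\text{if }a_k(s,x)>0,\\ f_s(x)&\text{if all }a_k(s,x)=0\end{cases}\tag{2}$$
is an $\varepsilon$-homotopy. Indeed, the first formula is valid on all of $\operatorname{supp}a_k$. These supports and the common zero set of the $a_k$ form a locally finite closed cover, so $G$ is continuous.

## 3. Two perturbation lemmas

In this section $f$ is a family, $\varepsilon,r:P\to(0,\infty)$ are continuous, and $Z\subset P\times N$ is thin.

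The first lemma produces dynamical properties that depend only on the values of a map on a thin set. Later perturbations can therefore preserve them.

**Lemma 2.** *There are an $\varepsilon$-homotopy rel $Z$ from $f$ to a family $g$, and a thin set $Z'\supset Z$, such that every $h\in C(X)$ agreeing with $g_s$ on $Z'_s$ satisfies*
$$h(B(x,r(s)))\supset B\big(f_s(x),\varepsilon(s)-r(s)\big)\quad\text{for all }x\in X.\tag{3}$$
*If $\operatorname{ch}(f_s)<\varepsilon(s)$ for all $s$, we can also arrange that every such $h$ has a periodic orbit meeting every ball of radius $r(s)$.*

*Proof.* Let $U\subset P$ and $V\subset X$ be nonempty open sets, and let $\alpha:I\to X$ be a path. Call $(V,\alpha)$ *admissible over $U$* if there are $p,q\in X$ and $\eta>0$ such that, for all $s\in U$,
$$f_s(V)\subset B(p,\kappa(\eta)),\qquad\alpha(I)\subset B(q,\kappa(\eta)),\qquad d(p,q)+\eta<\varepsilon(s).$$
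In that case, for every continuous $u:X\to I$, Lemma 1(d) gives the move
$$\Gamma(s,x,t)=\gamma\big(f_s(x),\alpha(u(x)),t\big)\quad\text{on }U\times V.\tag{4}$$

Fix $\sigma\in P$, and put $\eta=r(\sigma)/3$ and $\kappa=\kappa(\eta)$. We construct a finite list of pairs admissible over a neighbourhood $U_\sigma$ of $\sigma$.

*Pairs for covering.* Cover $X$ by finitely many nonempty open sets $V$ with $\operatorname{diam}V<\eta$ and $\operatorname{diam}f_\sigma(V)<\kappa/2$. By the Hahn–Mazurkiewicz theorem, we can also cover $X$ by finitely many paths $\alpha$ of diameter less than $\kappa$. List the pairs $(V,\alpha)$ for which
$$d(p,q)<\varepsilon(\sigma)-2\eta\quad\text{for some }p\in f_\sigma(V),\ q\in\alpha(I).$$
Choose $U_\sigma$ so small that these pairs are admissible over it and, for $s\in U_\sigma$,
$$r(s)>2\eta,\qquad\varepsilon(s)-r(s)+\rho(f_s,f_\sigma)<\varepsilon(\sigma)-2\eta.$$
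Then the following holds.

$(*)$ If $s\in U_\sigma$ and $d(f_s(x),y)<\varepsilon(s)-r(s)$, some listed pair has $x\in V\subset B(x,r(s))$ and $y\in\alpha(I)$.

*Pairs for a periodic orbit.* Under the additional hypothesis, choose a closed $\varepsilon(\sigma)$-chain $(y_i)_{i\in\mathbb Z/m}$ of $f_\sigma$ meeting every ball of radius $\eta$. Choose $\eta'\in(0,\eta)$ with
$$d(f_\sigma(y_i),y_{i+1})+\eta'<\varepsilon(\sigma)\quad\text{for all }i.$$
Choose open neighbourhoods $V_i\subset B(y_i,\kappa(\eta'))$ of $y_i$ with $f_\sigma(V_i)\subset B(f_\sigma(y_i),\kappa(\eta')/2)$.

After shrinking $U_\sigma$, the pairs $(V_i,\text{constant path at }x_{i+1})$ are admissible over $U_\sigma$ for *every* choice of points $x_i\in V_i$. Any such set $\{x_i\}$ meets every ball of radius $2\eta$. Add these pairs to the list. The points $x_i$ will be chosen below.

*Gluing.* Choose a countable locally finite closed cover $(P_j)$ of $P$ with $P_j\subset U_{\sigma_j}$. Give each $j$ its own copy of the list for $\sigma_j$. Enumerate all the resulting pairs as $(V_k,\alpha_k)$, and let $j(k)$ be the index to which the $k$-th pair belongs.

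Inductively choose pairwise disjoint $\mu$-null Cantor sets $C_k\subset V_k\setminus N$. This is possible because a Borel set of positive measure contains a Cantor set, and a Cantor set splits into uncountably many Cantor sets. In each copy of a list, take each point $x_i$ in the Cantor set assigned to the corresponding pair. All the paths $\alpha_k$ are now determined.

By Tietze's theorem, choose continuous $u_k:X\to I$ with $u_k(C_k)=I$. Let $\Gamma_k$ be the corresponding move (4).

The closed sets $P_{j(k)}\times C_k$ are pairwise disjoint, form a locally finite family, and miss $Z$. Since $P\times X$ is metrizable, they have a discrete family of open neighbourhoods. We can therefore choose functions $a_k$ as required for (2), with $a_k=1$ on $P_{j(k)}\times C_k$ and $a_k=0$ on $Z$.

Let $g$ be the end of the homotopy (2), and put
$$Z'=Z\cup\bigcup_k\big(P_{j(k)}\times C_k\big).$$
This set is thin. If $s\in P_j$ and $h=g_s$ on $Z'_s$, then $h(C_k)=\alpha_k(I)$ whenever $j(k)=j$. Now $(*)$ gives (3), and the second part of the list gives $h(x_i)=x_{i+1}$. ∎

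The second lemma corrects the measure without touching a thin set.

**Lemma 3.** *If $w(f_s)<\varepsilon(s)$ for all $s$, there is an $\varepsilon$-homotopy rel $Z$ from $f$ to a family $g$ with $w(g_s)<r(s)$ for all $s$.*

*Proof.* **Step 1: a randomized solution.** Fix $\sigma\in P$. Choose $\eta>0$ with $\eta<r(\sigma)$ and $w(f_\sigma)+3\eta<\varepsilon(\sigma)$, and let $\kappa=\kappa(\eta)$. Choose:

- a finite continuous partition of unity $(\beta_i)$ on $X$, with $\operatorname{supp}\beta_i\subset B(p_i,\kappa/2)$;
- a finite Borel partition $(Q_l)$ of $X$ into sets of diameter less than $\eta$, and points $q_l\in Q_l$;
- a coupling $\pi$ of $(f_\sigma)_*\mu$ and $\mu$ supported on $\{d\le w(f_\sigma)\}$.

Put
$$m_{il}=\int_{X\times Q_l}\beta_i(z)\,d\pi(z,y),\qquad m_i=\sum_lm_{il}=\int\beta_i\circ f_\sigma\,d\mu.$$
For the pairs with $m_{il}>0$, let $\chi_{il}=(m_{il}/m_i)\,\beta_i\circ f_\sigma$. These functions sum to $1$, since $m_i=0$ forces $\beta_i\circ f_\sigma\equiv0$. The measure
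$$\sum_{i,l}\Big(\int\chi_{il}\,d\mu\Big)\delta_{q_l}=\sum_l\mu(Q_l)\delta_{q_l}$$
is within $\eta$ of $\mu$ in $W_\infty$.

Let $U_\sigma$ be the set of $s$ satisfying
$$\rho(f_s,f_\sigma)<\kappa/2,\qquad\eta<r(s),\qquad w(f_\sigma)+3\eta<\varepsilon(s).$$
If $m_{il}>0$, then $d(p_i,q_l)\le w(f_\sigma)+2\eta$. So Lemma 1(d) gives a move on $U_\sigma\times f_\sigma^{-1}(B(p_i,\kappa/2))$ ending at the constant $q_l$. Its domain contains $U_\sigma\times\operatorname{supp}\chi_{il}$.

Take a countable locally finite partition of unity on $P$ with supports in sets $U_\sigma$. Multiply each member by the corresponding functions $\chi_{il}$. We obtain a partition of unity $(\chi_k)_{k\ge1}$ on $P\times X$, together with moves $\Gamma_k$ defined near $\operatorname{supp}\chi_k$ and ending at constants $q_k$. Locally in $s$, only finitely many $\chi_k$ are nonzero. By convexity,
$$\nu_s:=\sum_k\Big(\int\chi_k(s,x)\,d\mu(x)\Big)\delta_{q_k}\quad\text{satisfies}\quad W_\infty(\nu_s,\mu)<r(s).\tag{5}$$

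**Step 2: an oscillating coordinate.** There is a continuous $\xi:X\to I$ with $\xi_*\mu=\lambda$. To see this, take a dense sequence $(x_n)$ in $X$, and for $t\in I^{\mathbb N}$ put
$$\xi_t=\sum_n2^{-n}t_n\,d(\cdot,x_n).$$
If $x\ne y$, then $\xi_t(x)\ne\xi_t(y)$ for almost every $t$. The diagonal is $\mu\otimes\mu$-null, so Fubini's theorem gives $t$ with $(\xi_t)_*\mu$ nonatomic. Compose $\xi_t$ with its distribution function.

As $M\to\infty$,
$$\text{the law of }(x,\ M\xi(x)\bmod1)\text{ under }\mu\text{ tends weakly to }\mu\otimes\lambda\text{ on }X\times\mathbb R/\mathbb Z.\tag{6}$$
Indeed, for continuous $\phi$ the measure $\xi_*(\phi\mu)$ is absolutely continuous. The Riemann–Lebesgue lemma then gives $\int\phi\,e^{2\pi imM\xi}\,d\mu\to0$ for every integer $m\ne0$.

**Step 3: removing the randomness.** Put $S_0=0$ and $S_k=\chi_1+\dots+\chi_k$. Let $\zeta:P\times X\to I$ be continuous with zero set $Z$. For $M\ge1$ and $\theta\in I$, define
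$$b_k^M(s,x,\theta)=\max\Big\{0,\ \min\big\{1,\ M(\theta-S_{k-1}(s,x)),\ M(S_k(s,x)-\theta),\ M\zeta(s,x)\big\}\Big\}.$$
This vanishes at $\theta=0,1$, so it extends continuously and $1$-periodically in $\theta$. Put
$$a_k^M(s,x)=b_k^M(s,x,M\xi(x)).$$
The sets $\{a_k^M>0\}$ are pairwise disjoint and lie in $\{\chi_k>0\}\setminus Z$. So (2) gives an $\varepsilon$-homotopy rel $Z$ from $f$ to a family $g^M$.

We claim that
$$s_n\to s,\quad M_n\to\infty\quad\Longrightarrow\quad(g^{M_n}_{s_n})_*\mu\to\nu_s\ \text{ weakly}.\tag{7}$$
Since $\mu(Z_s)=0$, the open set
$$O_k=\{(x,\theta):x\notin Z_s,\ S_{k-1}(s,x)<\theta<S_k(s,x)\}$$
has $\mu\otimes\lambda$-measure $c_k=\int\chi_k(s,x)\,d\mu(x)$. On each compact subset of $O_k$ we have $b_k^{M_n}(s_n,\cdot,\cdot)=1$ for large $n$. Applying (6) to open sets with closure in $O_k$ gives
$$\liminf_n\mu\{x:a_k^{M_n}(s_n,x)=1\}\ge c_k.$$
For fixed $n$ these sets are disjoint, and $g^{M_n}_{s_n}=q_k$ on the $k$-th one. The finitely many nonzero $c_k$ sum to $1$. This proves (7).

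By (5), (7) and Lemma 1(c), each point of $P$ has a neighbourhood $U$ and a threshold $M_U$ such that $w(g_s^M)<r(s)$ for all $s\in U$ and $M\ge M_U$. Average these thresholds with a partition of unity. The result is a continuous function $M(s)$ that is, at each $s$, at least as large as one of the thresholds valid there. Using $a_k^{M(s)}(s,x)$ in (2) finishes the proof. ∎

## 4. Proof of Theorem A

We prove slightly more: **the homotopy can be taken rel any given thin set $Z$.**

Let $D=\operatorname{ch}$ in case 1 and $D=w$ in case 2. In both cases $\operatorname{ch}\le D$. Define continuous functions on $P$ by
$$\varepsilon'(s)=\frac{D(f_s)+\varepsilon(s)}2,\qquad r_n(s)=2^{-n}\,\frac{\varepsilon(s)-\varepsilon'(s)}{20}.$$
Lemma 2 in case 1, or Lemma 3 in case 2, gives an $\varepsilon'$-homotopy rel $Z$ from $f$ to a family $f^{(0)}$ with $D(f^{(0)}_s)\le r_0(s)$. Put $Z_0=Z$.

Suppose $Z_n$ is thin and $D(f_s^{(n)})\le2r_n(s)$. Apply Lemma 2, including its last assertion, to $f^{(n)}$ and $Z_n$, with $(4r_n,r_n)$ in place of $(\varepsilon,r)$. This gives a family $\tilde f^{(n)}$ and a thin set $Z_{n+1}\supset Z_n$.

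- In case 1, put $f^{(n+1)}=\tilde f^{(n)}$.
- In case 2, we have $w(\tilde f^{(n)}_s)<6r_n(s)$. Obtain $f^{(n+1)}$ from $\tilde f^{(n)}$ by Lemma 3, with $(6r_n,r_n)$ and rel $Z_{n+1}$.

In both cases $D(f_s^{(n+1)})\le r_n(s)=2r_{n+1}(s)$, so the induction continues. The step from $f^{(n)}$ to $f^{(n+1)}$ is a $10r_n$-homotopy rel $Z_n$.

The series $\sum10r_n$ converges locally uniformly to $\varepsilon-\varepsilon'$. So all these homotopies concatenate to an $\varepsilon$-homotopy rel $Z$ from $f$ to $g=\lim f^{(n)}$. We have $D(g_s)=0$. In case 2, this says that $g_s$ preserves $\mu$.

Fix $s$ and write $r_n$ for $r_n(s)$. Since $g$ agrees with $\tilde f^{(n)}$ on $Z_{n+1}$, the conclusions of Lemma 2 hold for $g_s$ at every stage. Thus $g_s$ has dense periodic points, and
$$g_s(B(x,r_n))\supset B\big(f^{(n)}_s(x),3r_n\big)\quad\text{for all }x\in X,\ n\ge0.\tag{8}$$

For $n\ge1$, (8) shows that the image of a ball of radius $r_n$ contains a ball of radius $r_{n-1}$. Hence every nonempty open set has an iterate containing some ball $B(x,r_0)$.

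For $n=0$, (8) gives
$$g_s(B(y,r_0))\supset B(y',r_0)\quad\text{whenever }d(f_s^{(0)}(y),y')<2r_0.$$
Since $\operatorname{ch}(f_s^{(0)})<2r_0$, Lemma 1(a) shows that a single iterate of $g_s$ maps $B(x,r_0)$ onto $X$. So $g_s$ is exact. ∎

## 5. The spaces of maps

### Proof of Corollary B

1. The function $D$ is $1$-Lipschitz and vanishes on $\mathcal M$, so $D(f)\le\operatorname{dist}(f,\mathcal M)$. Theorem A with $P$ a point gives $\operatorname{dist}(f,\mathcal M\cap E(X))\le D(f)$.
2. Apply Theorem A to $P=\mathcal M\times(0,1]$, the family $(f,t)\mapsto f$, and $\varepsilon(f,t)=t$. The final family extends continuously to $t=0$ by the identity.
3. Apply Theorem A to the inclusion of $P=C(X)\setminus\mathcal M$, with $\varepsilon=(1+\eta)D$. Extend the homotopy by the identity on $\mathcal M$. The extension is continuous because $D$ is continuous and vanishes on $\mathcal M$. ∎

### Proof of Theorem C

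We use the following standard results.

- If $X$ is a compact ANR, then $C(X)$ is an ANR. Retracts and homotopy dense subsets of ANRs are ANRs [Sa].
- Toruńczyk's criterion [To], in the form recalled in [HLY, §2]: a separable completely metrizable ANR $(S,\rho)$ is an $\ell_2$-manifold if it has the following property. For every compact metric $K$, continuous $e:S\to(0,1)$, and sequence of continuous maps $\varphi_n:K\to S$, there are continuous maps $\psi_n:K\to S$ such that $\rho(\psi_n(s),\varphi_n(s))<e(\varphi_n(s))$ and the family $(\psi_n(K))_n$ is discrete in $S$.
- Homotopy equivalent separable $\ell_2$-manifolds are homeomorphic [HS].

By Corollary B, $S$ is an ANR and its inclusion in $C(X)$ is a homotopy equivalence. It is completely metrizable because it is a $G_\delta$. It remains to verify Toruńczyk's property for $S$ and for $C(X)$.

We may assume $e\le\operatorname{diam}X$. Fix $x_0\in X$, put $e_n=e\circ\varphi_n$, and let $t_n\in(0,1/n)$ be chosen below.

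Apply the first assertion of Lemma 2 to $\varphi_n$, with $\varepsilon=e_n/4$, $r=\min(t_n,e_n/8)$ and $Z=\emptyset$. For the space $C(X)$, let $\psi_n$ be the resulting family. For $S\subset\mathcal M$, the resulting family satisfies $D<e_n/4$. In this case apply Theorem A to it, rel $Z'$ and with tolerance $e_n/4$, to get $\psi_n:K\to\mathcal M\cap E(X)\subset S$.

In either case $\rho(\psi_n(s),\varphi_n(s))<e_n(s)$. By (3), the set $\psi_n(s)(B(x_0,t_n))$ contains a ball of radius $e_n(s)/8$. Since $X$ is connected,
$$\operatorname{diam}\psi_n(s)(B(x_0,t_n))\ge e_n(s)/8.\tag{9}$$

Choose the $t_n$ inductively. The compact set $\bigcup_{m<n}\psi_m(K)$ is equicontinuous. So for small $t_n$, all its members map $B(x_0,t_n)$ to sets of diameter less than $\min_Ke_n/8$. By (9), the compact sets $\psi_n(K)$ are then pairwise disjoint.

They also form a locally finite family. Otherwise $\psi_{n_k}(s_k)\to h$ for some $h$ in the space, with $n_k\to\infty$. Then (9) and continuity of $h$ give $e_{n_k}(s_k)\to0$. Hence $\varphi_{n_k}(s_k)\to h$, and so $e(h)=0$, a contradiction. Thus the family is discrete.

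Finally, $\mathcal M$ is closed. The transitive maps form the $G_\delta$ set
$$\bigcap_{U,V}\bigcup_{n\ge1}\{f:f^n(U)\cap V\ne\emptyset\},$$
where $U,V$ range over a countable base of nonempty open sets. ∎

### Proof of Corollary D

The space $C(I)$ is a contractible $\ell_2$-manifold, so it is homeomorphic to $\ell_2$. By Theorem C, so is $C_\lambda(I)$.

For $CP(I)$ it suffices to check that it is a $G_\delta$. The maps for which every point is nonwandering form the $G_\delta$ set $\bigcap_U\bigcup_{n\ge1}\{f:f^n(U)\cap U\ne\emptyset\}$. By Baire's theorem, such maps have dense recurrent points. For interval maps, the recurrent points and the periodic points have the same closure [CH]. So this set equals $CP(I)$.

Now let $f,g\in C_\lambda(I)$ and $L=\rho(f,g)>0$. The maps $f_s=(1-s)f+sg$ satisfy $w(f_s)\le L\min(s,1-s)$. Apply Theorem A(2) with
$$P=(0,1),\qquad\varepsilon(s)=(1+\eta)L\min(s,1-s).$$
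The final family extends to a path $(h_s)_{s\in I}$ in $C_\lambda(I)$ from $f$ to $g$. For $s<t$,
$$\rho(h_s,h_t)\le(1+\eta)Ls+L(t-s)+(1+\eta)L(1-t)\le(1+\eta)L.$$
The image of this path contains an arc from $f$ to $g$. ∎

## 6. Proof of Theorem E(1)

Let $F\subset\mathbb C$ be the Sierpiński gasket with vertices $v_1=0$, $v_2=1$, $v_3=e^{i\pi/3}$. Let $\phi_j(z)=(z+v_j)/2$, and let $c$ be the centre of the triangle. For a word $\omega$ in $\{1,2,3\}$, let $\phi_\omega$ be the corresponding composition. The point $\phi_\omega(c)$ is the centre of a removed triangle, so it is not in $F$.

In this section, $\simeq$ denotes homotopy of maps $F\to F$.

**Lemma 4.** *Suppose $k\in C(F)$ satisfies $|k(z)-z|<\operatorname{dist}(c,F)$ for all $z$, and $k\phi_j\simeq\phi_jk$ for $j=1,2,3$. Then every $k'\simeq k$ is the identity.*

*Proof.* Let $\ell$ be the boundary loop of the large triangle. The loop $k\ell$ winds once around $c$. For every word $\omega$ we have $k'\phi_\omega\simeq\phi_\omega k$. Hence $k'\phi_\omega\ell$ winds once around $\phi_\omega(c)$, so $\phi_\omega(c)$ lies in the convex hull of $k'(\phi_\omega(F))$.

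Given $z\in F$, take arbitrarily long words with $z\in\phi_\omega(F)$. In the limit we get $z=k'(z)$. ∎

Taking $k=\mathrm{id}$ shows that the identity of $F$ is homotopic to no other map. So Theorem A fails without local contractibility, even for one-dimensional Peano continua.

**The space.** Attach three cylinders $F\times I\times\{j\}$ to $F$ by
$$(z,0,j)\sim z,\qquad(z,1,j)\sim\phi_j(z).$$
The result $X$ is a Peano continuum. It has dimension two by the countable sum theorem. Write $[z,t,j]$ for points of the cylinders.

Let $W_j=\{[z,t,j]:0<t<1\}$, with projection $p_j[z,t,j]=z$. Let $W$ be the complement in $X$ of the three levels $t=\frac12$. Define a retraction $p:W\to F$ by
$$p[z,t,j]=z\quad(t<\tfrac12),\qquad p[z,t,j]=\phi_j(z)\quad(t>\tfrac12).$$
The sets $W$ and $W_j$ are open.

**The map.** Let $h$ be the identity on $F$, and put
$$h[z,t,j]=\big[z,\ t+\tfrac1{10}|z|\sin2\pi t,\ j\big].$$
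This is a homeomorphism. Its fixed set is the union of $F$, the levels $t=\frac12$, and the arcs $z=0$. This set is connected, so any two fixed points are joined by $\varepsilon$-chains for every $\varepsilon>0$. Every orbit converges to a fixed point in each time direction. Therefore $h\in CR(X)$.

**Nearby maps preserve $z$.** Every $g$ sufficiently close to $h$ has the following properties, since $h$ has them and they are open conditions:

- $g$ maps $F$ and all points with $t\notin(\frac14,\frac34)$ into $W$;
- $g[z,t,j]\in W_j$ for $\frac14\le t\le\frac34$;
- $g[z,\frac14,j]$ has $t$-coordinate less than $\frac12$, and $g[z,\frac34,j]$ has $t$-coordinate greater than $\frac12$;
- $k=p\circ g|_F$ satisfies $|k(z)-z|<\operatorname{dist}(c,F)$ for all $z$.

For $\frac14\le t\le\frac34$, put $k_{j,t}(z)=p_jg[z,t,j]$. Varying $t$ gives
$$k\simeq pg[\cdot,\tfrac14,j]=k_{j,1/4}\simeq k_{j,t}.$$
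It also gives
$$\phi_jk\simeq\phi_jk_{j,3/4}=pg[\cdot,\tfrac34,j]\simeq pg[\cdot,1,j]=k\phi_j.$$
By Lemma 4, every $k_{j,t}$ is the identity. So $g$ preserves the coordinate $z$ on $\frac14\le t\le\frac34$.

**A wandering set.** Let
$$T=\{[z,t,1]:|z|>\tfrac12,\ \tfrac14<t<\tfrac34\}.$$
Points of $h(T)$ have $t$-coordinate in $[0.3,0.7]$. Since nearby maps preserve $z$, every $g$ sufficiently close to $h$ satisfies
$$g(T)\subset T\cap\{t>0.29\}.$$
The nonempty open set $T\cap\{t<0.29\}$ is therefore disjoint from all its forward images under $g$. ∎

## 7. Proof of Theorem E(2)

We use Čech cohomology with coefficients in $\mathbb F_q$, for a prime $q$. Suppose a point $y$ of a compact polyhedron $Q$ has a neighbourhood homeomorphic to $\mathbb R^2$. Its *local class* $e(y)\in H^2(Q)$ is the pullback of the orientation class of $S^2$ under the map collapsing the complement of a small open disc around $y$. It is defined up to sign.

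### The building blocks

For a prime $p$, let $T_p$ be the $2$-complex of the presentation
$$\langle x,y\mid x^p,\ y^p,\ x^py^p[x,y]\rangle.$$
Let $\sigma_1,\sigma_2,\sigma_3$ be its $2$-cells, and let $e_1,e_2,e_3$ be the classes of their dual cochains. These are the local classes of points in the respective open cells.

**Lemma 5.** *The class $e_3$ is nonzero for every $q$. If $q\ne p$, then $H^1(T_p)=0$ and $e_1=e_2=-e_3$. If $q=p$, then $e_3$ is a product of two classes in $H^1(T_p)$.*

*Proof.* The cellular boundaries of the three cells are $px$, $py$ and $px+py$. This gives the assertions for $q\ne p$. For every $q$, the class $e_3$ takes the value $1$ on the cycle $\sigma_3-\sigma_1-\sigma_2$.

Let $q=p$, and let $u,v\in H^1(T_p)$ be dual to $x,y$. The subcomplex $M$ obtained by omitting $\sigma_3$ is a wedge of two Moore spaces. The class $u$ vanishes on one of them and $v$ on the other, so $u\smile v$ vanishes on $M$. Hence $u\smile v$ is a multiple of $e_3$.

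The loop $x^py^p$ is null-homotopic in $M$. So $T_p$ is homotopy equivalent rel $M$ to the complex of $\langle x,y\mid x^p,y^p,[x,y]\rangle$. That complex contains a torus on which $u\smile v\ne0$. The multiple is therefore nonzero, and we may rescale $u$. ∎

### The space

Let $p_1,p_2,\dots$ be distinct primes. We construct connected compact two-dimensional polyhedra $Y_n$, with dense open subsets $R_n$ that are surfaces. Start with $Y_0=R_0=S^2$.

Choose $y_n\in R_{n-1}$ and a point $z_n$ in the open cell $\sigma_3$ of $T_{p_n}$. Remove a small open disc around each, and glue the two boundary circles into one circle $\Sigma_n$. Call the result $Y_n$.

Collapsing $\Sigma_n$ gives a map from $Y_n$ onto the wedge $Y_{n-1}\vee T_{p_n}$, formed at $y_n=z_n$. It maps the complement of $\Sigma_n$ homeomorphically onto the complement of the wedge point. Composing with the two collapses of the wedge gives
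$$\pi_n:Y_n\to Y_{n-1},\qquad c_n:Y_n\to T_{p_n}.$$
The map $\pi_n$ is onto. Its only nondegenerate fibre is $\pi_n^{-1}(y_n)$, which is connected, and $c_n$ is constant outside this fibre. Let $R_n$ consist of the points of $Y_n\setminus\Sigma_n$ corresponding to points of $R_{n-1}$ or of the open $2$-cells of $T_{p_n}$.

By a diagonal enumeration of countable bases, choose the $y_n$ so that, for each $m$, the images in $Y_m$ of the points $y_n$ with $n>m$ are dense.

Let $Y=\varprojlim(Y_n,\pi_n)$, with projections $\mathrm{pr}_n$. An inverse limit of Peano continua with monotone surjective bonding maps is a Peano continuum [Ca]. Thus $Y$ is a Peano continuum, and $\dim Y\le2$. By the choice of the $y_n$, every nonempty open subset of $Y$ contains one of the sets
$$K_n=\mathrm{pr}_{n-1}^{-1}(y_n).$$

### Its cohomology

The exact sequence of the pair $(Y_n,\Sigma_n)$ reads
$$0\to H^1(Y_{n-1})\oplus H^1(T_{p_n})\to H^1(Y_n)\to\mathbb F_q\xrightarrow{\ \partial\ }H^2(Y_{n-1})\oplus H^2(T_{p_n})\to H^2(Y_n),$$
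where $\partial(1)=(\pm e(y_n),\pm e_3)$. Since $e_3\ne0$, we obtain:

(i) $H^1(Y_n)=\pi_n^*H^1(Y_{n-1})\oplus c_n^*H^1(T_{p_n})$;

(ii) $\pi_n^*$ is injective on $H^2$;

(iii) $\pi_n^*e(y_n)=\pm c_n^*e_3$.

Let $a_m\in H^2(Y_m)$ and $a\in H^2(Y)$ be the pullbacks of the orientation class of $Y_0$. By (ii) and continuity of Čech cohomology, $a\ne0$ for every $q$. In particular, $\dim Y=2$.

Now fix $n$ and take $q=p_n$. For $m<n$, every $y\in R_m$ has $e(y)=\pm a_m$. This follows by induction on $m$, the case $m=0$ being clear. For points coming from $R_{m-1}$, use naturality. For points coming from $T_{p_m}$, use $e_1=e_2=-e_3$ and (iii).

Applying (iii) once more gives $a_n=\pm c_n^*e_3$. By Lemma 5,
$$a=u\smile v\quad\text{for some }u,v\in H^1(Y;\mathbb F_{p_n}).\tag{10}$$
By (i) and Lemma 5, every class in $H^1(Y;\mathbb F_{p_n})$ is pulled back by $c_n\circ\mathrm{pr}_n$. This map is constant outside $K_n$. Hence
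$$\text{every class in }H^1(Y;\mathbb F_{p_n})\text{ vanishes on each closed set disjoint from }K_n.\tag{11}$$

### The identity is isolated

Let $f\in C(Y)$ with $f\ne\mathrm{id}$. Choose a nonempty open $U$ with $f(U)\cap U=\emptyset$, and choose $n$ with $K_n\subset U$. Take $q=p_n$ and $u,v$ as in (10).

The closed sets $A=Y\setminus U$ and $B=f^{-1}(A)$ cover $Y$. By (11), $f^*u$ vanishes on $A$. Also by (11), $v$ vanishes on $A$, so $f^*v$ vanishes on $B$. Therefore
$$f^*a=f^*u\smile f^*v=0\ne a.$$

It follows that $\mathrm{pr}_0\circ f$ and $\mathrm{pr}_0$ are not homotopic as maps to $S^2$. They must therefore take antipodal values at some point. By uniform continuity of $\mathrm{pr}_0$, the distance $\rho(f,\mathrm{id})$ is bounded below by a positive constant independent of $f$. ∎
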